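\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{op}[thm]{Open Problem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Funnel sections and embeddings]
{Being a funnel section is not a topological property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that whether a continuum is a cross-section of the solution
funnel of a continuous ordinary differential equation depends on how
the continuum is embedded. For $m=3,4,5$ there are two homeomorphic
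continua in $\R^m$ exactly one of which is a funnel section. This
answers a question of Pugh and Wu. In $\R^3$ the continuum is
Knaster's buckethandle with two points identified. The obstruction is
an infinite system of linking numbers, and it disappears when one
more dimension is allowed: each of our examples becomes a funnel
section in $\R^{m+1}$.
\end{abstract}

\maketitle

\section[Introduction]{Introduction and main results}

Kneser's theorem \cite{Kneser} states that, if
$f:\R\times\R^m\longrightarrow\R^m$ is continuous and has compact
support, then the values $y(1)$ of all the solutions of
\begin{equation}\label{ivp}
y'=f(t,y),\qquad y(0)=y_0,
\end{equation}
form a continuum, that is, a nonempty compact connected set. A
continuum obtained in this way is called a {\em funnel section in
$\R^m$}. One gets the same class by allowing any continuous $f$ for
which all the solutions of (\ref{ivp}) survive until time $1$, since
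these solutions then stay in a compact set.

The converse of Kneser's theorem is false. C. Pugh \cite{Pugh}, who
took up the problem of deciding which continua are funnel sections,
found a plane continuum (a spiral together with its limit circle)
which is not a funnel section of any equation. He also showed that
all compact connected piecewise smooth polyhedra are funnel sections,
and so are all nonseparating plane continua, however pathological.
J.~T. Rogers \cite{Rogers} studied the restrictions on the shape of a
funnel section. For the same problem in infinite-dimensional Banach
spaces, where Kneser's theorem fails, see \cite{HV}.

These results leave a basic question open, which is discussed by Pugh
and C. Wu in \cite{PW}. Is being a funnel section a topological
property of a continuum, or does it depend on the embedding of the
continuum in $\R^m$? Pugh and Wu considered the case of Jordan curves
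in the plane, and proved that these are funnel sections under an
additional hypothesis of pierceability. The obstructions that we know
of in the literature are all intrinsic, so they cannot distinguish
between two embeddings. In this paper we find one that does.

\begin{thm}\label{main}
Let $m\in\{3,4,5\}$. There are homeomorphic continua
$K,K'\subset\R^m$ such that $K'$ is a funnel section in $\R^m$ and $K$
is not.
\end{thm}

\noindent For $m=3$ these continua are one-dimensional, and $K'$ lies
in a plane. We will use two known results about funnels. Recall that
an $R_\delta$ set is the intersection of a decreasing sequence of
compact absolute retracts.

\begin{thm}[Aronszajn \cite{Aronszajn}]\label{aron}
The set of solutions of (\ref{ivp}) on $[0,1]$, with the uniform
metric, is an $R_\delta$ set.
\end{thm}

\begin{thm}[Pugh \cite{Pugh}; see also \cite{PW}]\label{pugh}
A continuum in $\R^m$ whose complement is diffeomorphic to
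$\R^m\setminus\{0\}$ is a funnel section in $\R^m$. In particular,
every nonseparating plane continuum is a funnel section in $\R^2$.
\end{thm}

We will call a continuum {\em acyclic} if every continuous map from
it to the unit circle $\T\subset\C$ has a continuous argument.
Every $R_\delta$ set is an acyclic continuum. By theorem \ref{aron},
every funnel section is a continuous image of an $R_\delta$ set.
Theorem \ref{main} has the following immediate consequence.

\begin{cor}
For $m=3,4,5$, no condition on the homeomorphism type characterizes
the funnel sections in $\R^m$. In particular, $\R^m$ contains a
continuous image of an $R_\delta$ set which is not a funnel section in
$\R^m$.
\end{cor}

The same examples show that the dimension of the surrounding space
matters, even if the continuum is not moved.

\begin{thm}\label{up}
The continuum $K$ of theorem \ref{main} can be chosen so that
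$K\times\{0\}$ is a funnel section in $\R^{m+1}$.
\end{thm}

In section 2 we deduce theorems \ref{main} and \ref{up} from the
existence of certain ``woven'' continua. These are constructed in
section 3. In section 4 we comment on the limits of the method and
state two problems.

\section[Proofs]{The proofs}

Let us first describe the argument for $m=3$. We bend the
buckethandle around an axis until two of its points touch. Near the
point of contact two Cantor sets of strands cross each other, and we
weave infinitely many of the strands together. Suppose that the
resulting continuum is a funnel section. At time $0$ it is a single
point, which does not surround the axis. Hence, as time runs
backwards, the two ends have to come apart, and some of the woven
strands have to pass through each other. Now two solutions which meet
can be spliced, and the funnel issuing from the meeting point has a
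section containing both of their endpoints. Because the buckethandle
is indecomposable, this section must be the whole continuum. That is
impossible if the initial point was chosen as late as it could be. In
dimensions $4$ and $5$ strands cannot be woven, and we replace some of
them by long thin tubes.

\vspace{0.2cm}

We need some notation. The first coordinate of $\R^m$ is called
$\theta$. We put $\mathbf e=(1,0,\dots,0)$, $Ty=y+\mathbf e$, and
$$
B=\{y\in\R^m : 0.3<\theta<0.7\}.
$$
The map
$$
\Pi(\theta,u,v)=(e^u\cos 2\pi\theta,\ e^u\sin 2\pi\theta,\ v),
\qquad (\theta,u,v)\in\R\times\R\times\R^{m-2},
$$
is the universal covering of the complement of the axis
$A=\{(0,0)\}\times\R^{m-2}$, and $T$ generates its deck group. A {\em
ray} is a continuous injective image of $[0,\infty)$. Its {\em
subarcs} and {\em tails} are the images of the compact (possibly
degenerate) intervals and of the unbounded closed intervals,
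respectively. We write $\lk$ for the linking number and $\check H$
for \v Cech cohomology. Finally, we set
$$
(p,q)=(1,1),\ (2,1),\ (2,2)\quad\textrm{for } m=3,4,5
\textrm{ respectively,}
$$
so that $p+q=m-1$.

\begin{thm}\label{woven}
Let $m\in\{3,4,5\}$. There are a continuum
$Z\subset\{-0.1\leq\theta\leq 1.1\}\subset\R^m$, a ray
$\rho\subset Z$, and points $z_0,z_1\in\rho$ with the following
properties.
\begin{itemize}
\item[(1)] $z_1=Tz_0$ and $Z\cap TZ=\{z_1\}$.
\item[(2)] Every tail of $\rho$ is dense in $Z$, and every proper
subcontinuum of $Z$ which meets $\rho$ is a subarc of $\rho$.
\item[(3)] $Z$ is a funnel section in $\R^m$, and so is some
homeomorphic copy of the quotient $Z/\{z_0,z_1\}$.
\item[(4)] For every subarc $J$ of $\rho$ there are a compact set
$F\subset (Z\cap B)\setminus J$ and sets
$H_1,H_2,\ldots\subset Z\setminus\rho$, which are arcs if $m=3$ and
compact annuli if $m=4,5$, such that $\partial H_n\subset F$ and:
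\begin{itemize}
\item[(a)] every continuous surjection $\chi$ from an acyclic
continuum onto $Z$ induces injections
$$
\check H^*(H_n,\partial H_n;\Q)\longrightarrow
\check H^*(\chi^{-1}H_n,\chi^{-1}\partial H_n;\Q);
$$
\item[(b)] if, for $d=p,q$, the cycle $\Sigma_n^d$ is obtained from a
generating relative $d$-cycle of $(H_n,\partial H_n)$ by closing it up
in $B$, then $\lk(\Sigma_n^p,T\Sigma_k^q)\neq 0$ if and only if $n=k$.
\end{itemize}
\end{itemize}
\end{thm}

\noindent The way of closing up is immaterial in (b), since $B$ is
convex and misses $T^{\pm1}(Z\cup B)$. We postpone the proof of
theorem \ref{woven} and first derive our main results from it.

\begin{center}
{\bf Proof of theorem \ref{main}}.
\end{center}

Put $K=\Pi(Z)$. The sets $T^kZ$ with $|k|\geq2$ miss $Z$, so by (1)
$K$ is homeomorphic to $Z/\{z_0,z_1\}$. Thus (3) provides $K'$. We
assume that $K$ is the funnel section of (\ref{ivp}) and look for a
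contradiction.

Two elementary facts will be used repeatedly. If two solutions meet
at time $t$, then following the first until time $t$ and the second
afterwards gives a solution. Also, by Ascoli's theorem, if $f_j\to f$
uniformly, then any sequence of solutions of $y'=f_j(t,y)$ which meet
a fixed bounded set has a subsequence converging uniformly on $[0,1]$
to a solution of $y'=f(t,y)$.

\medskip
\noindent{\em Step 1. We start as late as possible.}
Let $\mathcal K\subset[0,1]\times\R^m$ be the union of the graphs of
the solutions of (\ref{ivp}). It is compact. For $(t,y)\in\mathcal K$,
let $\Phi(t,y)$ be the set of values at time $1$ of the solutions
through $(t,y)$. Then $\Phi(t,y)$ is a compact subset of $K$, and
\begin{equation}\label{usc}
\limsup_j\Phi(t_j,y_j)\subset\Phi(t,y)
\quad\textrm{whenever } (t_j,y_j)\to(t,y).
\end{equation}
Hence the points of $\mathcal K$ at which $\Phi=K$ form a nonempty
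compact set. Choose one of them with $t$ maximal. Clearly $t<1$.
Taking this point as initial condition and rescaling time, we may
assume that
\begin{equation}\label{late}
\Phi(t,y)\neq K\quad\textrm{for all }(t,y)\in\mathcal K
\textrm{ with } t>0.
\end{equation}

\medskip
\noindent{\em Step 2. We lift the solutions.}
Let $\tilde f$ be a smooth compactly supported field, and let $\psi_t$
be the diffeomorphism of $\R^m$ obtained by flowing along $\tilde f$
from time $t$ to time $1$. If $\tilde f$ is uniformly close enough to
$f$, then $\psi_t(y)\notin A$ for all $(t,y)\in\mathcal K$. Otherwise
we would get in the limit a solution of $y'=f(t,y)$ leading from
$\mathcal K$ to a point of $A$ at time $1$, whereas
$K\cap A=\emptyset$. Fix such an $\tilde f$.

For each solution $y$ of (\ref{ivp}), the path $t\mapsto\psi_t(y(t))$
runs in $\R^m\setminus A$ from $\psi_0(y_0)$ to $y(1)$. Lift all these
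paths through $\Pi$, starting from a common point. Let $\mathcal C$ be
the affine Banach space of all continuous paths
$[0,1]\longrightarrow\R^m$ starting at that point, and let
$S\subset\mathcal C$ be the set of lifts. It is homeomorphic to the
set of solutions, so it is an acyclic continuum. Write $\ev(a)=a(1)$.

The continuum $\ev(S)$ lies in $\Pi^{-1}(K)=\bigcup_k T^kZ$, which is a
chain of copies of $Z$ with consecutive copies sharing one point. Let
$r$ be the retraction of this chain onto $Z$ which sends $T^kZ$ to
$z_1$ for $k>0$ and to $z_0$ for $k<0$. If a continuum $Y$ in the chain
meets $Z$, then $Y\cap Z=r(Y)$ is a continuum. Hence the nonempty sets
among the $T^{-k}(\ev(S))\cap Z$ are finitely many continua, and they
cover $Z\setminus\{z_0,z_1\}$. By (2), finitely many proper subcontinua
cannot cover a tail of $\rho$, so one of these sets is $Z$. Changing
the starting point of the lifts, we may assume that $Z\subset\ev(S)$.
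Then
$$
\chi=r\circ\ev:S\longrightarrow Z
$$
is onto. Put $S_0=\{a\in S: a(1)\in Z\}$.

\medskip
\noindent{\em Step 3. There is a subarc $J$ of $\rho$ such that}
\begin{equation}\label{collide}
a,b\in S_0,\quad a(t)=Tb(t)\textrm{ for some } t
\quad\Longrightarrow\quad a(1),b(1)\in J.
\end{equation}
Let $a,b,t$ be as on the left. Since $a(0)=b(0)$, we have $t>0$. The
solutions underlying $a$ and $b$ meet at a point $(t,y)\in\mathcal K$.
Let $Y$ be the set of endpoints of those members of $S$ which agree
with $a$ on $[0,t]$. By theorem \ref{aron}, $Y$ is a continuum, and
$\Pi(Y)=\Phi(t,y)\neq K$. It contains $a(1)\in Z$. It also contains
$Tb(1)\in TZ$, because the path equal to $a$ on $[0,t]$ and to $Tb$ on
$[t,1]$ is the lift of a spliced solution. Therefore $z_1\in Y$. Thus
$$
Y\cap Z\ni z_1,\,a(1)
\qquad\textrm{and}\qquad
T^{-1}Y\cap Z\ni z_0,\,b(1)
$$
are proper subcontinua of $Z$. By (2) they are subarcs of $\rho$.

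Suppose that no single subarc contains all the subarcs obtained in
this way. Then there are triples $(a_j,b_j,t_j)$ as above, with meeting
points $(t_j,y_j)$, such that $\limsup_j\Phi(t_j,y_j)$ contains the
image under $\Pi$ of a tail of $\rho$. We may assume that the triples
converge. The limit $(a,b,t)$ again satisfies $a(t)=Tb(t)$, so $t>0$.
By (2) and (\ref{usc}), $\Phi=K$ at its meeting point, which
contradicts (\ref{late}). This proves (\ref{collide}).

\medskip
\noindent{\em Step 4. We count linking numbers.}
Take $F$ and $H_n$ from (4) for this $J$. Homology and cohomology
will have rational coefficients. Consider the open set
$$
\Omega=\{(a,b)\in\mathcal C\times\mathcal C :
a(t)\neq Tb(t)\textrm{ for all } t\in[0,1]\},
$$
and the compact set $\mathcal F=\{a\in S: a(1)\in F\}$. By
(\ref{collide}), $\Omega$ contains $\mathcal F\times S_0$ and
$S_0\times\mathcal F$. Denoting open $\varepsilon$-neighbourhoods by a
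subscript, choose $0<\varepsilon<0.1$ so that
$$
(\mathcal F_\varepsilon\times (S_0)_\varepsilon)\cup
((S_0)_\varepsilon\times\mathcal F_\varepsilon)\subset\Omega,
\qquad \ev(\mathcal F_\varepsilon)\subset B.
$$
Let $\mathcal N\supset\mathcal F$ be a finite union of open
$\varepsilon$-balls centred in $\mathcal F$. Being a finite union of
open convex sets, $\mathcal N$ has homology of finite total dimension,
say $\nu$. Put $N=2\nu+1$ and
$$
\mathcal A=\{a\in S: a(1)\in H_1\cup\dots\cup H_N\}.
$$
The $H_n$ miss $\rho$, so $\mathcal A\times\mathcal A\subset\Omega$.
Hence, for $0<\delta<\varepsilon$ small enough, the open set
$\mathcal W=\mathcal N\cup\mathcal A_\delta$ satisfies
$\mathcal W\times\mathcal W\subset\Omega$. The set
$O=\ev(\mathcal W)\cup B$ is open and disjoint from $TO$, so
$\lk(\,\cdot\,,T\,\cdot\,)$ is a bilinear form on the product of the
homology groups of $O$ in degrees $p$ and $q$.

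Let $c$ and $c'$ be cycles in $\mathcal W$ of dimensions $p$ and $q$.
Evaluating at time $t$ gives cycles $c_t$ and $Tc'_t$ in $\R^m$. They
vary continuously and are disjoint for every $t$, and each of them is
supported in one point for $t=0$. Therefore
\begin{equation}\label{unlinked}
\lk(\ev_*c,\,T\ev_*c')=0.
\end{equation}

Now let $d\in\{p,q\}$ and $n\leq N$. We claim that the homology class
of $\Sigma_n^d$ in $(O,B)$ is the image under $\ev_*$ of a class
$\xi_n$ of $(\mathcal W,\mathcal N)$. By duality, it suffices to show
that every $\alpha\in H^d(O,B)$ which pulls back to zero on
$(\mathcal W,\mathcal N)$ vanishes on $\Sigma_n^d$. Recall that the
\v Cech cohomology of a compact pair in a Banach space is the direct
limit of the singular cohomology of its open neighbourhood pairs
\cite[Chapter 6]{Spanier}. Since $z_0,z_1\notin H_n$, the pair
$(\chi^{-1}H_n,\chi^{-1}\partial H_n)$ is contained in
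$(\mathcal W,\mathcal N)$, and $\chi=\ev$ on it. So (a) shows that
$\alpha$ restricts to zero on $(H_n,\partial H_n)$, and the claim
follows.

The vectors $x\in\Q^N$ for which $\sum x_n\xi_n$ has zero boundary in
the homology of $\mathcal N$ form a subspace $E_d$ of dimension at
least $N-\nu$. For $x\in E_d$ this relative class comes from a cycle in
$\mathcal W$. As $B$ is convex, the image of that cycle is homologous
in $O$ to $\sum x_n\Sigma_n^d$. By (\ref{unlinked}), $E_p$ and $E_q$
are then orthogonal for the form with matrix
$\big(\lk(\Sigma_n^p,T\Sigma_k^q)\big)_{n,k\leq N}$. This form is
nondegenerate by (b). Hence $2(N-\nu)\leq N$, contrary to the choice
of $N$. Theorem \ref{main} is proved.

\vspace{0.3cm}

For the positive statements we need a way of moving funnel sections.

\begin{rem}\label{flows}
{\em Call $h:\R^m\longrightarrow\R^m$ a {\em flow map} if it is the
final-time map of a continuous field whose solutions exist and are
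unique forward in time. Such a map is continuous, and it carries
funnel sections to funnel sections. Indeed, reparametrize time so
that the two fields vanish at the ends of their time intervals, run
one after the other, and cut off far away. Note also that a funnel
section in $\R^k$ is one in any larger Euclidean space, as is seen by
keeping the extra coordinates constant.}
\end{rem}

\begin{center}
{\bf Proof of theorem \ref{up}}.
\end{center}

We use an extra dimension and then project it away; compare
\cite{PW}. By (3), $Z\times\{0\}$ is a funnel section in $\R^{m+1}$.
The map $y\mapsto(\Pi(y),\theta(y))$ is a smooth embedding of $\R^m$
in $\R^{m+1}$. By the disc theorem \cite{Palais}, on a ball containing
$Z$ it is obtained from the standard inclusion by a compactly
supported smooth ambient isotopy. So the image of $Z$ under it is a
funnel section. Now let the last coordinate evolve by
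$y_{m+1}'=-\operatorname{sgn}(y_{m+1})|y_{m+1}|^{1/2}$, keeping the
others fixed. After a finite time this image has been flattened onto
$K\times\{0\}$, and remark \ref{flows} applies.

\section[Weaving]{Weaving. The proof of theorem \ref{woven}}

\begin{center}
{\small{\bf The buckethandle and its hairpins}}.
\end{center}

Let $C\subset[0,1]$ be the middle-thirds Cantor set. The set
$C\setminus\{0\}$ is the union of the {\em blocks}
$C\cap[2\cdot3^{-i},3^{1-i}]$, $i\geq1$. For $c$ in the $i$-th block,
let $\bar c=5\cdot 3^{-i}-c$ be its mirror image in that block. Let
$X\subset\R^2$ be the union of
\begin{itemize}
\item[(i)] the {\em strands} $\{c\}\times[-5,5]$, $c\in C$;
\item[(ii)] the upper semicircles joining $(c,5)$ to $(1-c,5)$;
\item[(iii)] the lower semicircles joining $(c,-5)$ to $(\bar c,-5)$,
$c\neq0$.
\end{itemize}
This is Knaster's buckethandle, with a straight part inserted. We use
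its standard properties (see \cite[\S48]{Kuratowski} and
\cite{Nadler}). It is a chainable continuum, so it does not separate
the plane and contains no simple closed curve. The arc component of
$(0,-5)$ is a ray $\rho$, for which (2) of theorem \ref{woven} holds
in $X$. Every other arc component is a two-sided infinite succession
of strands and semicircles. We put $z_0=(0,-3)$ and $z_1=(0,3)$.

We also need the following result.

\begin{thm}[Read \cite{Read}]\label{read}
If $\chi$ is a continuous map from a continuum onto a chainable
continuum, then every subcontinuum of the range is the image of a
subcontinuum of the domain.
\end{thm}

For $c\neq0$ and $l\geq1$, the {\em hairpin} $h_c^l$ is the arc
obtained by continuing the lower semicircle at $(c,-5)$ through $l$
complete strands in each direction, provided that this is possible.
It is always possible when the strand $c$ is not in $\rho$. Let $R^l$
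be the initial subarc of $\rho$ which ends with its $l$-th strand. As
$c\to0$, both halves of $h_c^l$ converge to $R^l$, strand by strand.

We choose inductively points $c_n\in C$ whose strands lie in distinct
arc components, none of them $\rho$. This can be done in any block,
since each arc component has only countably many strands. Put
$I_n=h_{c_n}^{n+1}$. Let $D_n$ be a clopen neighbourhood of $c_n$ in
its block, so small that the hairpins $h_c^{n+1}$, $c\in D_n$, are
defined, are pairwise disjoint, and miss all the strands with
$c<\delta_n$, for some $0<\delta_n\leq c_n$. We take $c_{n+1}$ in a
block lying to the left of $\delta_1,\dots,\delta_n$. Note that
\begin{equation}\label{mirror}
\bar c_n\notin D_j\quad\textrm{for all } n,j.
\end{equation}
The union $P_n$ of the hairpins $h_c^{n+1}$, $c\in D_n$, has
coordinates $(c,s)\in D_n\times[0,3]$. We choose $s$ so that
corresponding strands and semicircles are traversed at constant speed
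over the same intervals, and so that $h_c^n=\{c\}\times[1,2]$. The set
$D_n\times(0,3)$ is open in $X$. Finally, take numbers $r_n>0$ with
\begin{equation}\label{radii}
r_n\leq\frac{2^{-n}\delta_n}{100},\qquad
\sum_{k>n}r_k\leq\frac{r_n}{10}.
\end{equation}
A further smallness condition will be imposed in lemma \ref{cell}.

\begin{center}
{\small{\bf The tubes}}.
\end{center}

If $m=3$ we put $W=X$, we let $\pr$ be the identity, and we let $w$ be
the zero function on $W$. If $m=4,5$ we replace each arc $I_n$ by a
copy of
$$
U=\{(s,\zeta): 0\leq s\leq2,\ |\zeta|=\min\{s,1\}\}\cup
\{(s,3-s): 2\leq s\leq3\}\subset\R\times\C.
$$
This is a tube, closed at $s=0$ and open at $s=2$, with a thread tied
to its rim. Write $U_s\subset\C$ for its slices. Define a continuous
function $\phi_n$ on $X\setminus I_n$ by $\phi_n=0$ outside $P_n$ and
$$
\phi_n(c,s)=\min\{s,1,3-s\}\,
\exp\Big(i\,\frac{(2-s)^+}{|c-c_n|}\Big),\qquad c\in D_n\setminus\{c_n\}.
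$$
We have $\phi_n(c,s)\in U_s$, and the cluster set of $\phi_n$ at
$(c_n,s)$ is exactly $U_s$. Let $W$ be the compact set of points
$(x,(w_n))\in X\times\C^{\mathbb N}$ such that, for every $n$,
$$
w_n=\phi_n(x)\ \textrm{ if } x\notin I_n,\qquad
w_n\in U_s\ \textrm{ if } x=(c_n,s)\in I_n.
$$
Let $\pr:W\longrightarrow X$ be the projection, and put
$w=\sum r_nw_n$. The $I_n$ are disjoint, so at most one $w_n$ is not
determined by $x$. Hence $(x,w)$ embeds $W$ in $\R^2\times\C=\R^4$.

The fibres of $\pr$ over $\rho$ are single points, and we regard
$\rho$, $z_0$ and $z_1$ as lying in $W$. Every tail of $\rho$ is dense
in $X$, so the description of the cluster sets shows that it is dense
in $W$. In particular $W$ is a continuum. A subcontinuum of $W$ which
projects onto $X$ contains $\rho$, so it equals $W$. It follows that
(2) holds in $W$.

By (\ref{radii}) and the choice of the $D_n$, we have $|w|\leq1/100$
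everywhere, and
\begin{equation}\label{small}
|w|\leq c/100\quad\textrm{over the strand } c.
\end{equation}
For $m=4,5$ we also have
\begin{equation}\label{dominant}
|w_n|=1,\quad |w-r_nw_n|\leq r_n/10
\quad\textrm{over the strands } c\in D_n.
\end{equation}

The next lemma will give (4a). The winding argument in its proof is
the classical one used for a spiral converging to a circle; compare
\cite{Fort}.

\begin{lem}\label{essential}
Let $1\leq l<n$ and $H=\pr^{-1}(h_{c_n}^l)$. If $S$ is an acyclic
continuum and $\chi:S\longrightarrow W$ is continuous and onto, then
$$
\chi^*:\check H^*(H,\partial H;\Q)\longrightarrow
\check H^*(\chi^{-1}H,\chi^{-1}\partial H;\Q)
$$
is injective.
\end{lem}

\begin{proof}
Write $h_{c_n}^l=\{c_n\}\times[s_0,s_1]$, where $1<s_0<s_1<2$. Then $H$
is an arc if $m=3$, and otherwise it is the annulus
$[s_0,s_1]\times\T$ with coordinates $(s,w_n)$. The pairs are compact,
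so it suffices to prove injectivity with integer coefficients.

The group $\check H^1(H,\partial H)$ is generated by the coboundary of
the function equal to $0$ at $s=s_0$ and to $1$ at $s=s_1$. Theorem
\ref{read}, applied to $\pr\circ\chi$, gives a continuum in
$\chi^{-1}H$ which meets the preimages of both ends. So no nonzero
multiple of the pulled back function has a locally constant extension
to $\chi^{-1}H$. This settles degree $1$, and the case $m=3$.

For an annulus, the only other nonzero group is
$\check H^2(H,\partial H)$. Define a map $\Xi$ into $\T$ on the part of
$\pr^{-1}(P_n)$ where $s\notin(s_0,s_1)$ by
$$
\Xi=1\ \textrm{ for } s\leq s_0 \textrm{ or } s=3,\qquad
\Xi=w_n/|w_n|\ \textrm{ for } s_1\leq s<3.
$$
It is continuous, and the coboundary of the class of
$\Xi|_{\partial H}$ generates $\check H^2(H,\partial H)$. Suppose that
$k\geq1$ times this generator pulls back to zero. Then
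$\Xi^k\circ\chi$ extends continuously over $\chi^{-1}H$, with values in
$\T$, and so it extends further to a neighbourhood of the enlarged
domain. This neighbourhood contains the preimage of $D'\times[0,3]$
for some clopen neighbourhood $D'\subset D_n$ of $c_n$. Keep the
extension on that preimage, and give it the value $1$ on the rest of
$S$. We obtain a continuous map $S\longrightarrow\T$, which has a
continuous, hence bounded, argument.

However, for $c\in D'\setminus\{c_n\}$, theorem \ref{read} gives a
continuum in $S$ which is mapped onto $\{c\}\times[s_1,2]$. On it our
map equals $\exp(ik(2-s)/|c-c_n|)$, so the argument oscillates there
by $k(2-s_1)/|c-c_n|$. Letting $c\to c_n$ we get a contradiction.
\end{proof}

\begin{lem}\label{cell}
If the $r_n$ decrease fast enough, then $W$ and a homeomorphic copy of
$W/\{z_0,z_1\}$ are funnel sections, in $\R^2$ if $m=3$ and in $\R^4$
if $m=4,5$.
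\end{lem}

\begin{proof}
We begin with $W$. For $m=3$ theorem \ref{pugh} applies directly, so
let $m\geq4$. Call a compact subset of $\R^4$ {\em smoothly cellular}
if it has arbitrarily small neighbourhoods which are smoothly embedded
closed balls. By the disc theorem, the region between two nested
smooth balls is diffeomorphic to $S^3\times[0,1]$, and so the
complement of such a set is diffeomorphic to $\R^4\setminus\{0\}$. It
is therefore enough to make $W$ smoothly cellular.

This property passes to decreasing intersections. It is also preserved
by homeomorphisms which are locally uniform limits of diffeomorphisms.
Among these are the shears $(x,w)\mapsto(x,w+\psi(x))$ with $\psi$
continuous, and the products of a homeomorphism of $\R^2$ with the
identity of $\C$.

Let $W_N$ be the image of $W$ under $(x,\sum_{n\leq N}r_nw_n)$. We
claim that $W_N$ is smoothly cellular. For $n\leq N$ take clopen
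neighbourhoods $D_n'\subset D_n$ of $c_n$ so small that the sets
$P_n'=D_n'\times[0,3]$ are disjoint. Put $E(x)=r_nU_s$ for
$x=(c,s)\in P_n'$, and $E(x)=\{0\}$ for the other points of $X$. Let
$\psi$ be the sum over $n\leq N$ of the functions equal to $r_n\phi_n$
outside $P_n'$ and to $0$ on $P_n'$. It is continuous on $X$, and so it
extends continuously to $\R^2$. As the $D_n'$ shrink to the points
$c_n$, the compact sets
$$
\{(x,\psi(x)+\zeta): x\in X,\ \zeta\in E(x)\}
$$
decrease to $W_N$. After a shear, we only have to consider
$\{(x,\zeta): x\in X,\ \zeta\in E(x)\}$.

Now $X$ is the decreasing intersection of the usual ribbons
$\Delta_j$. Here $\Delta_j$ consists of the vertical bands over the
$2^j$ intervals of the $j$-th stage of $C$, the half-annuli joining
them, and a half-disc at each of its two ends. For large $j$ the sets
$P_n'$ are the traces on $X$ of finitely many disjoint full-width
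pieces of the ribbon. The parameter $s$, and with it $E$, extends to
these pieces, and we put $E=\{0\}$ on the rest of $\Delta_j$. A
homeomorphism of the plane which straightens the ribbon turns
$\{(x,\zeta): x\in\Delta_j,\ \zeta\in E(x)\}$ into $[0,1]\times L$.
The set $L\subset\R\times\C$ is a segment in which finitely many
disjoint subsegments have been replaced by rescaled, possibly
reversed, copies of $U$. It is a tame polyhedron which collapses to an
arc, so it has arbitrarily small neighbourhoods which are smooth
$3$-balls. Hence $[0,1]\times L$ is smoothly cellular, and the claim
follows.

Having chosen $r_1,\dots,r_N$, take a smooth ball which contains $W_N$
in its interior and lies within distance $1/N$ of $W_N$. Require the
later $r_n$ to be so small that $W$ also lies in its interior. Since
$W_N\to W$ in the Hausdorff metric, these balls show that $W$ is
smoothly cellular.

It remains to identify $z_0$ with $z_1$, and this is done in the same
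way for all $m$. The set $W$ lies in the half-space $x_1\geq0$, and
$w=0$ at $z_0$ and $z_1$. Apply the flow map which adds $(9-x_2^2)^+$
to $x_1$. The image of $W$ meets the segment $[z_0,z_1]$ only at its
ends. Next let $x_2$ evolve by
$$
x_2'=-2x_2\,|(x,w)|^{-1/2},
$$
with the field equal to $0$ at the origin and the other coordinates
constant. Solutions are unique forward in time. At time $\sqrt3$ the
segment $[z_0,z_1]$ has collapsed to the origin, and no other points
have been identified. We conclude by remark \ref{flows}.
\end{proof}

\begin{center}
{\small{\bf The weave}}.
\end{center}

We now embed $W$ in $\R^m=\R\times\R^2\times\R^{m-3}$. Let
$\lambda:\R^2\longrightarrow[0,1]$ be a continuous function of $x_2$
which equals $0$ on $[-4,-2]$, $1$ on $[2,4]$, and $1/2$ for
$|x_2|\geq5$. Put $\gamma=2$ if $m=3,5$, and $\gamma=0$ if $m=4$. The
formula
$$
\Gamma(c,c')=\left\{
\begin{array}{ll}
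\gamma r_n &\textrm{if $c,c'\in D_n$ for some $n$;}\\
-(c+c')/40 &\textrm{otherwise}
\end{array}\right.
$$
defines a continuous function on $C\times C$. By Tietze's theorem there
is a continuous $g:\R^2\longrightarrow[-1/20,1/20]$ which vanishes for
$x_2\leq0$ and satisfies $g(c,3-c')=\Gamma(c,c')$.

Let $G_\theta$ be a smooth path of rigid motions of $\R^2$, constant
for $\theta\leq1/4$ and for $\theta\geq3/4$, with
$$
G_0(x_1,x_2)=(x_1,x_2+3),\qquad G_1(x_1,x_2)=(3-x_2,x_1).
$$
For $m=4,5$, let $\beta_\theta$ be a smooth path of unit vectors of
$\R^{m-3}$, constant on the same two intervals. We take
$\beta_\theta=1$ if $m=4$, and $\beta_0\perp\beta_1$ if $m=5$. Define
$$
\iota(x,w)=\big(\theta,\ G_\theta(x),\ (1+\lambda(x))(\im w)\,\beta_\theta\big),
$$
where
$$
\theta=\lambda(x)+g(x)+(1+\lambda(x))\re w,
$$
and where the last component is omitted if $m=3$. From $\iota(x,w)$ one
recovers first $x$ and then $w$, so $\iota$ is an embedding. We put
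$Z=\iota(W)$, and we carry $\rho$, $z_0$ and $z_1$ over to $Z$. Since
$|\theta-\lambda|\leq0.1$, the continuum $Z$ lies in the required
slab. It has property (2).

To get (3), place $W$ isometrically in $\R^m$ by
$(x,w)\mapsto(\re w,x,(\im w)\beta_0)$. Multiply the first and last
components by $1+\lambda(x)$, and then add $\lambda(x)+g(x)$ to the
first. Finally, in each hyperplane $\theta=\textrm{const}$, apply
$G_\theta$ to the middle component and rotate $\beta_0$ to
$\beta_\theta$ in the last. Each of these maps is a flow map, coming
from a continuous field which keeps some coordinates constant and is
affine in the others. They take $W$ to $Z$, so (3) follows from lemma
\ref{cell} and remark \ref{flows}.

For (1) and (4b) we solve the equation
\begin{equation}\label{cross}
\iota(a)-\tau\mathbf e=T\iota(b),\qquad a,b\in W,\quad\tau\geq0.
\end{equation}
It forces $\theta(a)\geq0.9$ and $\theta(b)\leq0.1$. Hence
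$\lambda\neq1/2$ at both points, so $a$ and $b$ lie over strands, say
$c$ and $c'$. Moreover $G_1(\pr a)=G_0(\pr b)$, that is,
\begin{equation}\label{base}
\pr a=(c,3-c'),\qquad \pr b=(c',c-3).
\end{equation}
Given (\ref{base}), equation (\ref{cross}) is equivalent to
\begin{equation}\label{fibre}
\tau=\Gamma(c,c')+2\re w(a)-\re w(b),\qquad
2\im w(a)\,\beta_1=\im w(b)\,\beta_0,
\end{equation}
the second equation being absent for $m=3$.

If $c$ and $c'$ do not lie in a common $D_j$, then (\ref{small}) gives
$\tau\leq-(c+c')/200$. Thus $c=c'=\tau=0$, and we get the single
solution $z_1=Tz_0$. If $c,c'\in D_j$, then (\ref{fibre}) reads
\begin{equation}\label{cases}
\begin{array}{ll}
\tau=2r_j & (m=3),\\
\tau=2w(a)-w(b) & (m=4),\\
\tau=2r_j+2w(a)-w(b),\quad w(a),w(b)\in\R\quad & (m=5).
\end{array}
\end{equation}
In the last two cases $|w(a)|$ and $|w(b)|$ lie between $0.9r_j$ and
$1.1r_j$, by (\ref{dominant}). For $m=5$ this puts $\tau/r_j$ within
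$0.3$ of one of the numbers $-1,1,3,5$, according to the signs of
$w(a)$ and $w(b)$. As $\tau\geq0$, we have in all three cases
\begin{equation}\label{range}
0.7\,r_j\leq\tau\leq5.3\,r_j.
\end{equation}
In particular $\tau\neq0$, which proves (1).

We turn to (4). Given $J$, choose $l$ so that the far end $o$ of
$R=\iota(R^l)$ is not in $J$. There $\lambda=1/2$, so $o\in B$. Let $F$
be a compact neighbourhood of $o$ in $Z$ contained in $B\setminus J$,
and put
$$
H_n=\iota\big(\pr^{-1}(h_{c_n}^l)\big),\qquad n>l.
$$
These sets miss $\rho$, and they satisfy (a) by lemma
\ref{essential}. Since the fibres over $\rho$ are points, for large $n$
the set $H_n$ lies in any given neighbourhood of $R$, and
$\partial H_n$ in any given neighbourhood of $o$. We may discard
finitely many indices and renumber, so it is enough to prove (b) for
large $n$ and $k$.

As generating relative cycle we take $H_n$ itself in the top
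dimension, and the arc $\{w_n=1\}$ for $d=1$ in an annulus. We close
it up by coning its boundary to $o$. The strands of $h_{c_n}^l$ other
than $c_n$ and $\bar c_n$ converge to the strands of $R^l$ other than
$c=0$. So there is a $j_0$ such that, for large $n$, none of them
belongs to a $D_j$ with $j\geq j_0$.

Put $\tau_0=6r_{j_0}$. By (\ref{radii}) and (\ref{range}), the
solutions of (\ref{cross}) coming from $D_j$ have $\tau>\tau_0$ if
$j<j_0$, and $\tau<\tau_0$ if $j\geq j_0$. In particular, the arcs
$R-\tau_0\mathbf e$ and $TR$ are disjoint. A cycle of positive
dimension which is close enough to an arc bounds in any given
neighbourhood of that arc. Hence
$$
\lk(\Sigma_n^p-\tau_0\mathbf e,\,T\Sigma_k^q)=0
\quad\textrm{for large } n,k.
$$
It follows that $\lk(\Sigma_n^p,T\Sigma_k^q)$ is, up to sign, the
algebraic number of times that $\Sigma_n^p-\tau\mathbf e$ crosses
$T\Sigma_k^q$ as $\tau$ runs from $0$ to $\tau_0$.

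The cones lie in $B$, so they take no part in these crossings. By the
choice of $j_0$ and by (\ref{mirror}), a crossing requires $n=k$ and
$c=c'=c_n$. This gives linking number $0$ for $n\neq k$.

For $n=k\geq j_0$, equation (\ref{base}) determines $\pr a$ and
$\pr b$, and we have to count the solutions of (\ref{cases}) with
$\tau>0$. For $m=3$ there is one. For $m=4$ the value $w(b)$ is fixed,
while $2w(a)-w(b)$ describes a circle of radius $2r_n$ whose centre has
modulus at most $1.3r_n$. This circle crosses the positive real axis
once, transversally. For $m=5$, each of $w(a)$ and $w(b)$ describes a
circle of radius $r_n$ whose centre has modulus at most $r_n/10$. Each
circle crosses the real axis transversally at one positive and one
negative point, and exactly three of the four resulting pairs give
$\tau>0$.

Each of these crossings has local degree $\pm1$. Indeed, the
$\R^2$-component of $\iota(a)-\tau\mathbf e-T\iota(b)$ is an invertible
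affine function of the two positions along the strand. In the other
components these positions enter only through a continuous additive
term, which can be frozen by a homotopy. What remains is a smooth map
with a nondegenerate zero. Thus $\lk(\Sigma_n^p,T\Sigma_n^q)$ is odd.
This proves (b) and completes the proof of theorem \ref{woven}.

\section{What happens in the plane?}

Lemma \ref{essential} forces cycles of dimensions one and two to lift
to the set of solutions. Since two linked cycles in $\R^m$ have
dimensions adding up to $m-1$, this accounts for the three values of
$m$ in theorem \ref{main}, and we make no claim for $m\geq6$. In the
plane there is no room to weave, and our argument does not apply.

\begin{op}
{\em If a plane continuum is homeomorphic to a funnel section in
$\R^2$, must it be a funnel section in $\R^2$?}
\end{op}

Our examples also depend on going once around an axis, so their first
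cohomology is nonzero. It is natural to ask whether this can be
avoided.

\begin{op}
{\em Is every $R_\delta$ subset of $\R^3$ a funnel section in $\R^3$?
In particular, is the Whitehead continuum one?}
\end{op}

\end{document}
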